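\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Claim}{Claim}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\ZZ{{\mathbb Z}}
\def\diam{\operatorname{diam}}
\def\Lip{\operatorname{Lip}}
\def\htop{h_{\rm top}}

\begin{document}

\title{Ergodic measures with large entropy or a large Lyapunov exponent have long unstable manifolds in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for a $C^\infty$ diffeomorphism in any dimension, an ergodic measure whose entropy exceeds the $(\ell-1)$-dimensional entropy by $\alpha>0$ gives a definite mass to the centers of unstable $\ell$-disks of a definite size. A Lyapunov exponent larger than $\alpha$ is enough to get unstable curves of a definite diameter, which answers a question of Crovisier. These curves can be taken to be graphs centered at typical points when the exponent is above half of the maximal growth rate, and one half is optimal. We also show that the known bound for simultaneously long stable and unstable manifolds on surfaces is optimal. This disproves a conjecture of Burguet, Luo and Yang.
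\end{abstract}

\tableofcontents

\section{Introduction}

Let $f$ be a $C^r$ diffeomorphism, $r\ge2$, of a closed Riemannian manifold $M$ of dimension $d$, and let $\mu$ be an ergodic measure. Write $\lambda^+(\mu)$ for its largest Lyapunov exponent, and $E^u(x)$, $E^s(x)$ for the sums of the Oseledec spaces with positive and with negative exponents. By Pesin theory \cite{BP}, for $\mu$-almost every $x$ the set
$$W^u(x)=\Big\{y\in M:\ \limsup_{n\to\infty}\frac1n\log d(f^{-n}x,f^{-n}y)<0\Big\}$$
is an injectively immersed Euclidean space, as smooth as $f$ and tangent to $E^u(x)$. We look for lower bounds on its size which hold for many measures at once.

Call a compact set $W\subset M$ \emph{unstable} if $\limsup_n\frac1n\log\diam f^{-n}(W)<0$. For $\mu$-almost every $x$, a set containing $x$ is unstable exactly when it is a compact subset of the manifold $W^u(x)$. For $1\le\ell\le d$ and small $\beta>0$, let $E(\beta)$ be the closed $\beta$-ball of a subspace $E$, and define
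\begin{align*}
L^u_\ell(\beta)=\{x\in M:\ &\exists\text{ an $\ell$-plane }E\subset T_xM\text{ and a $C^1$ map }\varphi:E(\beta)\to E^\perp\text{ with }\varphi(0)=0,\\
&D\varphi(0)=0,\ \Lip(\varphi)\le1/3,\text{ such that }\exp_x({\rm graph}\,\varphi)\text{ is unstable}\}.
\end{align*}
Put $L^u(\beta)=L^u_1(\beta)$, and let $L^s(\beta)$ be the same set for $f^{-1}$. Measurability is checked in Appendix~\ref{Sec:meas}. We will also use the maximal growth rate
$$R(f)=\lim_{n\to\infty}\frac1n\log\|Df^n\|_{\sup}.$$

Luo and Yang \cite{LuY} proved that for a $C^\infty$ surface diffeomorphism and any $\alpha>0$, there are $\beta,c>0$ such that $h_\mu(f)>\alpha$ implies $\mu(L^u(\beta))>c$ and $\mu(L^s(\beta))>c$. In higher dimension they treated the entropy along a one-dimensional strong unstable manifold. Burguet, Luo and Yang \cite[Theorem A]{BLY} then raised $c$ to almost $h_\mu(f)/\htop(f)$, for measures with exactly one positive exponent. These works leave three questions. What happens when $\dim E^u>1$? Is entropy needed, or is a Lyapunov exponent enough? Can the stable and unstable manifolds be long at the same points?

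\medskip

Our first theorem puts no condition on the dimension or on the exponents. Let $\htop^k(f)$ be Buzzi's $k$-dimensional entropy \cite{Buz09}: the supremum of the topological entropies of the images of $C^\infty$ maps $[0,1]^k\to M$. In particular $\htop^0(f)=0$.

\begin{theoremalph}\label{Thm:entropy}
Let $f$ be a $C^\infty$ diffeomorphism of $M$ and let $1\le\ell\le d$. For any $\varepsilon>0$ there is $\beta>0$ such that every ergodic measure $\mu$ satisfies
$$h_\mu(f)\le p\,\htop(f)+(1-p)\,\htop^{\ell-1}(f)+\varepsilon,\qquad\text{where }p=\mu(L^u_\ell(\beta)).$$
\end{theoremalph}

Thus $h_\mu(f)>\htop^{\ell-1}(f)+\alpha$ implies $\mu(L^u_\ell(\beta))>c$, with $\beta$ and $c$ independent of $\mu$. A hyperbolic toral automorphism with $\dim E^u=\ell-1$ shows that this threshold cannot be lowered. For $\ell=1$ the threshold is zero, and we get the surface theorem of \cite{LuY} in every dimension, with the constant of \cite{BLY}.

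Closest to Theorem~\ref{Thm:entropy} in higher dimension is the work of Burguet, Liao and Tong \cite{BLT}, which builds on Ben Ovadia and Burguet \cite{BB}. When $\htop(f)$ exceeds the second largest growth rate of the exterior powers of $Df$, they prove strong positive recurrence in the sense of \cite{BCS}. This gives long invariant manifolds for measures of almost maximal entropy. Theorem~\ref{Thm:entropy} does not give a Pesin block, but it applies to all entropies above the threshold, and for $\ell=1$ it needs no gap.

\medskip

The second question is due to Crovisier, who asked it for $C^\infty$ surface diffeomorphisms; see \cite[Section 1]{LuY}. The answer depends on the meaning of ``long''. Embed $M$ isometrically in some $\RR^{d'}$, and let $\mathcal B$ be the set of $C^1$ curves $\sigma:[-1,1]\to M$ with $\|\sigma'\|_{\sup}\le1$ and $\Lip(\sigma')\le1$. Write $\sigma_*$ for the image of $\sigma$. For $\beta\in(0,1]$ and $\chi>0$ define
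$$\Lambda^u(\beta,\chi)=\big\{\sigma(0):\ \sigma\in\mathcal B,\ \diam\sigma_*\ge\beta,\ \|(f^{-n}\circ\sigma)'\|_{\sup}\le\beta^{-1}e^{-\chi n}\ \ \forall n\ge0\big\}.$$
A point of this set lies on an unstable curve of diameter at least $\beta$, which is contracted in the past at a uniform rate.

\begin{theoremalph}\label{Thm:length}
Let $f$ be a $C^r$ diffeomorphism of $M$, $2\le r\le\infty$, and let $R(f)/r<\chi<R(f)$. For any $\varepsilon>0$ there is $\beta>0$ such that every ergodic measure $\mu$ satisfies
$$\mu(\Lambda^u(\beta,\chi))\ge\frac{\lambda^+(\mu)-\chi}{R(f)-\chi}-\varepsilon .$$
Moreover, if $x\in\Lambda^u(\beta,\chi)$ and $0<\rho\le\beta/2$, then an unstable curve of length at most $\rho$ joins $x$ to a point of $L^u(c_1\rho^2)$, where $c_1>0$ depends only on $M$.
\end{theoremalph}

For a $C^\infty$ diffeomorphism $\chi$ is as small as we wish. So in any dimension, and also for measures of zero entropy, $\lambda^+(\mu)>\alpha$ gives unstable manifolds of uniform diameter on a set of uniform measure. In this sense the answer to Crovisier's question is yes. To have the graph centered at the typical point itself, one needs a larger exponent.

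\begin{theoremalph}\label{Thm:centered}
Let $f$ be a $C^2$ diffeomorphism of $M$ with $R(f)>0$. For any $\varepsilon>0$ there is $\beta>0$ such that every ergodic measure $\mu$ satisfies
$$\mu(L^u(\beta))\ge\frac{2\lambda^+(\mu)}{R(f)}-1-\varepsilon .$$
\end{theoremalph}

On surfaces, Gh\'ezal \cite{Gh} obtained long stable and unstable manifolds at the same points when both exponents exceed $\frac{19}{20}\max\{R(f),R(f^{-1})\}$ in modulus. He used the stable manifold theorem of Crovisier and Pujals \cite{CP}.

\medskip

On the third question, \cite[Theorem B]{BLY} proves the following for $C^\infty$ surface diffeomorphisms. If $h_\mu(f)\ge\alpha_1\htop(f)>0$ with $\alpha_1>1/2$, then for a uniform $\beta$ the set
$$L^{us}(\beta)=L^u(\beta)\cap L^s(\beta)\cap\{x:\ \angle(E^u(x),E^s(x))\ge\beta\}$$
has measure at least $2\alpha_1-1-\varepsilon$. The Conjecture in \cite[Section 1.1]{BLY} states that for every $\alpha_1\in(0,1)$ its measure is at least $\alpha_1-\varepsilon$. (The sets in \cite{BLY} carry an extra curvature condition, so they are contained in ours.) Our last theorem disproves this. We write $t^+=\max\{t,0\}$.

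\begin{theoremalph}\label{Thm:example}
For any $\varepsilon\in(0,1)$ there is an area-preserving $C^\infty$ diffeomorphism $f$ of $\TT^2$, with $\htop(f)>0$, having the following property. For each $\tau\in(0,2)$ there are ergodic measures $\mu_n$ with
$$\liminf_{n\to\infty}h_{\mu_n}(f)\ge(1-\varepsilon)(1-\tau)\,\htop(f),\qquad
\liminf_{n\to\infty}\lambda^+(\mu_n)\ge(1-\varepsilon)\Big(1-\frac\tau2\Big)R(f),$$
such that for every $\beta>0$:
\begin{enumerate}
\item $\limsup_n\mu_n(L^u(\beta))\le(1-\tau)^+$ and $\limsup_n\mu_n(L^u(\beta)\cap L^s(\beta))\le(1-2\tau)^+$;
\item if $\tau>1/2$, then $\mu_n(L^{us}(\beta))=0$ for all large $n$;
\item if $\tau>1$, then for all large $n$ the measure $\mu_n$ is carried by a periodic saddle orbit which is disjoint from $L^u(\beta)\cup L^s(\beta)$.
\end{enumerate}
\end{theoremalph}

By item 1, three lower bounds are optimal among those valid for all $C^\infty$ surface diffeomorphisms: $h_\mu(f)/\htop(f)$ from Theorem~\ref{Thm:entropy}, $2\lambda^+(\mu)/R(f)-1$ from Theorem~\ref{Thm:centered}, and $2\alpha_1-1$ from \cite{BLY}. In particular the conjecture fails for every $\alpha_1\in(0,1)$. By item 2, for $\alpha_1<1/2$ one cannot even get positive measure. By item 3, if ``long'' means $L^u(\beta)$, then the answer to Crovisier's question is no, and $R(f)/2$ is the exact threshold.

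We do not claim that the bound in Theorem~\ref{Thm:length} is optimal. We do not treat Theorem~\ref{Thm:entropy} in finite smoothness, nor Crovisier's conjecture on the finiteness of homoclinic classes stated in \cite{Gh}.

\medskip

The proof of Theorem~\ref{Thm:entropy} follows the counting scheme of \cite{LuY,BLY}, and a separation of pieces by dimension is also used in \cite{BB,BLT}. What we add is Proposition~\ref{Pro:cover}, a variant of Yomdin's estimates on near-critical values \cite{Yom83}. Theorems~\ref{Thm:length} and~\ref{Thm:centered} use the rescalings and the Landau--Kolmogorov inequality found in Burguet's reparametrization lemmas \cite{Bur12,Bur24}, but we follow a single curve and count nothing. In Theorem~\ref{Thm:example}, orbits are coded as in the anti-integrable method \cite{AA}. They pass periodically very near a tangency, and their itinerary after each passage mirrors the one before it. The same symbols then produce entropy once for $f$, while the stable manifold is folded, and once for $f^{-1}$, while the unstable manifold is folded.

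\section{The entropy theory}

The Bowen ball $B(y,n,\delta)$ is the set of points $z$ with $d(f^iy,f^iz)<\delta$ for $0\le i<n$. For a typical point $y$, let $V(y,n,\rho)\subset W^u(y)$ be the Bowen ball defined with the intrinsic distances of the unstable manifolds.

\begin{Proposition}[{\cite[Section 7]{LeY}}]\label{Pro:LY}
Let $\mu$ be an ergodic measure of a $C^2$ diffeomorphism with $h_\mu(f)>0$. There is a measurable partition $\xi$, with $\xi(y)\subset W^u(y)$ almost everywhere, whose conditional measures satisfy
$$h_\mu(f)=\lim_{\rho\to0}\liminf_{n\to\infty}-\frac1n\log\mu_{\xi(y)}(V(y,n,\rho))\quad\text{for $\mu$-almost every }y.$$
\end{Proposition}

For a $C^r$ map $\psi$ from a cube to a Euclidean space, put $\|\psi\|_r=\max_{1\le j\le r}\|D^j\psi\|_{\sup}$, and let $\psi_*$ be its image. An \emph{$(r,k)$-chart} is a $C^r$ map $\psi:[0,1]^k\to M\subset\RR^{d'}$ with $\|\psi\|_r\le1$. It need not be injective. Buzzi proved that for $C^\infty$ maps, $\htop^k(f)$ is the limit as $r\to\infty$ of the entropies computed uniformly over all $(r,k)$-charts. We use this in the following form.

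\begin{Proposition}[{\cite[Section 5.2]{Buz09}}]\label{Pro:Buzzi}
Let $f$ be $C^\infty$ and $\eta>0$. For every large $r$, every $\delta>0$ and every large $N$, the image of any $(r,k)$-chart is covered by at most $e^{N(\htop^k(f)+\eta)}$ balls $B(y,N,\delta)$.
\end{Proposition}

\section{Graphs and Yomdin's reparametrization lemmas}

\begin{Lemma}\label{Lem:graph}
There is $c_0>0$, depending only on $M$, with the following property. Let $0<\gamma\le1$ and let $\psi$ be a $C^1$ map from the closed $\gamma$-ball of $\RR^\ell$ to $M$. Assume that $\|D\psi\|_{\sup}\le1$, $\Lip(D\psi)\le1$, $|D\psi(0)v|\ge\gamma|v|$ for all $v$, and that $\psi_*$ is unstable. Then $\psi(0)\in L^u_\ell(c_0\gamma^2)$.
\end{Lemma}

\begin{proof}
Let $\Psi=\exp_{\psi(0)}^{-1}\circ\psi$ and $E={\rm Im}\,D\Psi(0)$. For some $c=c(M)>0$, on the ball of radius $c\gamma$ the map $\Psi$ is defined and $\|D\Psi-D\Psi(0)\|\le\gamma/4$. On this ball the $E$-component of $\Psi$ expands distances by at least $3\gamma/4$, and its image contains $E(c\gamma^2/2)$. The $E^\perp$-component is $\gamma/4$-Lipschitz. So the image of $\Psi$ contains a $1/3$-Lipschitz $C^1$ graph over $E(c\gamma^2/2)$, tangent to $E$ at $0$.
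\end{proof}

The \emph{complexity} of a semialgebraic set is a bound on the number and the degrees of the polynomials that define it. The next two lemmas are classical.

\begin{Lemma}[Algebraic lemma, \cite{Gro,Bur08}]\label{Lem:algebraic}
A semialgebraic set $Z\subset[0,1]^n$ of dimension at most $j$ is covered by the images of at most $C$ maps $\phi:[0,1]^j\to\overline Z$ of class $C^r$ with $\|\phi\|_r\le1$. The constant $C$ depends only on $n$, $r$ and the complexity of $Z$.
\end{Lemma}

\begin{Lemma}[\cite{Yom87,Gro,Buz97}]\label{Lem:Yomdin}
Let $f$ be $C^\infty$ and $\eta>0$. For every large $r$ there are $\delta,C>0$ as follows. For any $k\le d$, any $(r,k)$-chart $\psi$, any $y\in M$ and any $N\ge1$, there is a family of at most $Ce^{\eta N}$ maps $\theta:[0,1]^k\to[0,1]^k$ of class $C^r$ such that
\begin{enumerate}
\item their images cover $\psi^{-1}(B(y,N,\delta))$;
\item $\|D\theta\|_{\sup}\le1$ and $f^N\circ\psi\circ\theta$ is an $(r,k)$-chart.
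\end{enumerate}
\end{Lemma}

\section{Cover the points without a long disk}

Fix $r\ge2$ and $1\le\ell\le d$. In this section, the constants $C$ and the bounds on complexity depend only on $M$ and $r$. Let $s_\ell$ denote the $\ell$-th largest singular value of a linear map, with $s_\ell=0$ if the rank is less than $\ell$.

We use standard facts on semialgebraic sets \cite{BCR}. A fixed first-order formula with real parameters defines sets of bounded complexity. Semialgebraic bijections preserve dimension. A nonempty set $S$ of dimension $j$ has $\dim(\overline S\setminus S)<j$, and it is locally a $C^1$ manifold of dimension $j$ outside a subset of smaller dimension.

\begin{Lemma}\label{Lem:critical}
Let $k\le d$, let $\Delta\subset[0,1]^k$ be a closed cube, and let $Q:\RR^k\to\RR^{d'}$ be a polynomial map of degree less than $r$ with $\|DQ\|\le2$ on $\Delta$. For $\gamma>0$ put $A=\{t\in\Delta:s_\ell(DQ(t))\le\gamma\}$. There is a compact semialgebraic set $Z\subset Q(A)$, of bounded complexity and of dimension less than $\ell$, such that every point of $Q(A)$ is within $C\gamma^{1/\ell}$ of $Z$.
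\end{Lemma}

\begin{proof}
Let $\Pi:\RR^{d'}\to\RR^\ell$ be a coordinate projection. Choose the lexicographically smallest point in each fiber of $\Pi\circ Q|_A$. These points form a set $A'$ of bounded complexity and of dimension at most $\ell$. Cover $A'$ by $C$ maps $\phi:[0,1]^\ell\to A$ given by Lemma~\ref{Lem:algebraic}. The Jacobian of $\Pi\circ Q\circ\phi$ is at most $2^{\ell-1}\gamma$, so
\begin{equation}\label{e.volume}
{\rm Leb}\big(\Pi(Q(A))\big)\le C\gamma .
\end{equation}

Now let $S\subset Q(A)$ be compact and semialgebraic, of bounded complexity and of dimension $j\ge\ell$. Fix $C_1$ such that every $j$-plane in $\RR^{d'}$ is a graph of slope less than $C_1$ over some coordinate $j$-plane. For a set $J$ of $j$ coordinates, let $S_J$ be the set of points of $S$ near which $S$ is a $C^1$ graph of slope less than $C_1$ over an open subset of $\RR^J$. Each $S_J$ is open in $S$. Hence
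$$S'=\Big(S\setminus\bigcup_JS_J\Big)\cup\bigcup_J\big(\overline{S_J}\setminus S_J\big)$$
is a compact subset of $S$. It has bounded complexity and dimension less than $j$.

Suppose that $y\in S$ is at distance more than $\rho$ from $S'$. Then $y\in S_J$ for some $J$. Take a segment in $\RR^J$ of length $\rho/(1+C_1)$ which starts at the projection of $y$, and lift it to $S_J$ starting at $y$. Any partial lift has length at most $\rho$. So its endpoint lies in $\overline{S_J}\setminus S'\subset S_J$, and the lift can be continued. Thus the projection of $S$ to $\RR^J$ contains a ball of radius $\rho/(1+C_1)$. Keeping only $\ell$ of these coordinates, \eqref{e.volume} gives $\rho\le C\gamma^{1/\ell}$.

Therefore $S$ lies within $C\gamma^{1/\ell}$ of $S'$. Start with $S=Q(A)$ and replace $S$ by $S'$ until the dimension is less than $\ell$. This takes at most $d'$ steps.
\end{proof}

\begin{Proposition}\label{Pro:cover}
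There are $C,\gamma_0>0$ with the following property. Let $k\le d$, $0<\gamma<\gamma_0$, and let $\psi$ be an $(r,k)$-chart with unstable image. Then $\psi_*\setminus L^u_\ell(c_0\gamma^2)$ lies in the $C\gamma^{1/\ell}$-neighborhood of the images of at most $C\gamma^{-d/(r-1)}$ $(r,\ell-1)$-charts.
\end{Proposition}

\begin{proof}
Let $\psi(t)\notin L^u_\ell(c_0\gamma^2)$ and $I=\{i:\gamma\le t_i\le1-\gamma\}$. Then $s_\ell(D\psi(t)|_{\RR^I})<\gamma$. Otherwise Lemma~\ref{Lem:graph} would apply to the restriction of $\psi$ to a suitable $\ell$-ball of radius $\gamma$, centered at $t$ and contained in $t+\RR^I$.

Round the coordinates of $t$ outside $I$ to $0$ or $1$. This gives a point $t'$ in a face $F$ of the cube, possibly the whole cube or a vertex, with
$$|t-t'|\le C\gamma,\qquad s_\ell\big(D(\psi|_F)(t')\big)\le C\gamma .$$
There are $3^k$ faces. Cut each of them into at most $C\gamma^{-d/(r-1)}$ cubes $\Delta$ of side at most $\gamma^{1/(r-1)}$. On each $\Delta$, the Taylor polynomial $Q$ of degree $r-1$ of $\psi|_F$ is $C\gamma$-close to $\psi|_F$ in the $C^1$ norm. So for the cube containing $t'$, the point $\psi(t)$ is within $C\gamma$ of $Q(\{s_\ell(DQ)\le C\gamma\}\cap\Delta)$. It is therefore within $C\gamma^{1/\ell}$ of the set $Z$ given by Lemma~\ref{Lem:critical}.

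Each $Z$ has bounded diameter and lies within $C\gamma$ of $M$. Cover it by $C$ maps of $[0,1]^{\ell-1}$ using Lemma~\ref{Lem:algebraic}, and compose them with the nearest point projection onto $M$. A bounded affine subdivision turns these maps into $(r,\ell-1)$-charts.
\end{proof}

\section{Proof of Theorem~\ref{Thm:entropy}}

Put $H=\htop^{\ell-1}(f)$, $\eta=\varepsilon/(\htop(f)+7)$ and $A=\|Df\|_{\sup}+1$.

\paragraph{Choose $r$ and $\delta$.} Take $r$ so large that Proposition~\ref{Pro:Buzzi} (with $k=\ell-1$) and Lemma~\ref{Lem:Yomdin} apply, and that $2d^2\log A\le\eta(r-1)$. Let $\delta$ be given by Lemma~\ref{Lem:Yomdin}. Let $C\ge2$ bound the constants of that lemma and of Proposition~\ref{Pro:cover}.

\paragraph{Choose $N$ and $\beta$.} Take $N$ so large that:
\begin{itemize}
\item $M$ is covered by $e^{N(\htop(f)+\eta)}$ balls $B(y,N,\delta)$;
\item the image of any $(r,\ell-1)$-chart is covered by $e^{N(H+\eta)}$ balls $B(y,N,\delta/2)$;
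\item $C\le e^{\eta N}$, $CA^{-N}<\delta/2$, and $\gamma:=A^{-2\ell N}<\gamma_0$.
\end{itemize}
Set $\beta=c_0\gamma^2$, $L=L^u_\ell(\beta)$ and $g=f^N$. We have $C\gamma^{-d/(r-1)}\le e^{2\eta N}$ and $C\gamma^{1/\ell}A^N<\delta/2$. So Proposition~\ref{Pro:cover} shows that for every $(r,k)$-chart $\psi$ with unstable image,
\begin{equation}\label{e.bad}
\psi_*\setminus L\ \text{ is covered by at most }e^{N(H+3\eta)}\text{ balls }B(y,N,\delta).
\end{equation}

\paragraph{Choose the sets.} Let $\mu$ be ergodic. We may assume that $h=h_\mu(f)>0$. Put $p=\mu(L)$ and $k=\dim E^u$. The frequency of visits of a $g$-orbit to $L$ has integral $p$, so it is at most $p$ on a set of positive measure. By Proposition~\ref{Pro:LY} there are $\rho>0$, $m_0$ and a set $X$ of positive measure such that for $y\in X$ and $m\ge m_0$,
\begin{equation}\label{e.X}
\#\{0\le i<m:g^iy\in L\}\le m(p+\eta),\qquad\mu_{\xi(y)}(V(y,mN,\rho))\le e^{-mN(h-\eta)} .
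\end{equation}
A typical unstable manifold is a countable union of images of $(r,k)$-charts. So we can choose a typical $x$ and an $(r,k)$-chart $\psi$ into the manifold $W^u(x)$ such that $Y=X\cap\xi(x)\cap\psi_*$ has positive $\mu_{\xi(x)}$-measure. For $m\ge m_0$ and $E\subset\{0,\dots,m-1\}$, put
$$Y_E=\{y\in Y:\ \text{for }0\le i<m,\ g^iy\in L\text{ if and only if }i\in E\}.$$

\begin{Claim}
For $0\le j\le m$ there is a family $\Theta_j$ of maps $\theta:[0,1]^k\to[0,1]^k$ such that:
\begin{enumerate}
\item the sets $(\psi\circ\theta)_*$ cover $Y_E$;
\item $g^j\circ\psi\circ\theta$ is an $(r,k)$-chart, and $\|D(g^i\circ\psi\circ\theta)\|_{\sup}\le1$ for $i\le j$;
\item $\log\#\Theta_j\le N\big(j(H+5\eta)+(\htop(f)-H)\,\#(E\cap[0,j))\big)$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the claim]
Take $\Theta_0=\{{\rm id}\}$. Given $\theta\in\Theta_j$ with $j<m$, the chart $\psi_j=g^j\circ\psi\circ\theta$ has unstable image. If $j\in E$, cover $M$ by $e^{N(\htop(f)+\eta)}$ balls $B(y,N,\delta)$. If $j\notin E$, then $g^j(Y_E)$ misses $L$, and we cover $(\psi_j)_*\cap g^j(Y_E)$ using \eqref{e.bad}. For each ball, Lemma~\ref{Lem:Yomdin} applied to $\psi_j$ gives at most $e^{2\eta N}$ maps $\theta'$. Let $\Theta_{j+1}$ consist of all the maps $\theta\circ\theta'$. The bounds at earlier times persist because $\|D\theta'\|_{\sup}\le1$.
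\end{proof}

For $\theta\in\Theta_m$ and $0\le n<mN$ we have $\|D(f^n\circ\psi\circ\theta)\|_{\sup}\le A^N$. Cut $[0,1]^k$ into $C'$ cubes of diameter less than $\rho A^{-N}$, where $C'$ does not depend on $m$. If the image of such a cube under $\psi\circ\theta$ contains a point $y\in Y$, then it lies in $V(y,mN,\rho)$. There are $2^m\le e^{mN\eta}$ sets $E$, and $Y_E$ is empty unless $\#E\le m(p+\eta)$. By \eqref{e.X} and the claim,
$$0<\mu_{\xi(x)}(Y)\le C'\exp\Big(mN\big(H+(p+\eta)(\htop(f)-H)+7\eta-h\big)\Big).$$
Letting $m\to\infty$ gives $h\le H+p(\htop(f)-H)+\varepsilon$. \qed

\section{Proofs of Theorem~\ref{Thm:length} and Theorem~\ref{Thm:centered}}

The set $\mathcal B$ is compact in the $C^1$ topology. The next lemma turns a density of times into a measure.

\begin{Lemma}\label{Lem:times}
Let $\mathcal K\subset\mathcal B$ be closed, $q\ge1$ and $\chi>0$. Let $\mu$ be an invariant measure. Assume that for $\mu$-almost every $x$ there are curves $\sigma_m\in\mathcal B$, $m\ge0$, with
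$$\sigma_0(0)=x,\qquad\sigma_{m+1}(t)=f^q(\sigma_m(\theta_mt)),\qquad0<\theta_m\le e^{-q\chi},$$
such that $\{m:\sigma_m\in\mathcal K\}$ has lower density at least $p$. Put $B=(e^\chi\|Df^{-1}\|_{\sup})^q$. Then
$$\mu\big\{\sigma(0):\ \sigma\in\mathcal K,\ \|(f^{-n}\circ\sigma)'\|_{\sup}\le Be^{-\chi n}\ \ \forall n\ge0\big\}\ge p.$$
\end{Lemma}

\begin{proof}
Let $\Lambda_N$ be the set obtained by requiring the estimate only for $n\le N$. These sets are compact. Since $\mathcal K$ is compact, they decrease to the set in the statement. For $i\le m$, the curve $f^{-iq}\circ\sigma_m(t)=\sigma_{m-i}(\theta_{m-i}\cdots\theta_{m-1}t)$ has speed at most $e^{-iq\chi}$. So $\sigma_m$ satisfies the estimate for all $n\le mq$. Hence the $f^q$-orbit of almost every $x$ visits $\Lambda_N$ with lower frequency at least $p$. Integrating the Birkhoff averages of $f^q$ gives $\mu(\Lambda_N)\ge p$ for every $N$.
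\end{proof}

Write $R=R(f)$ and fix a small $\eta>0$. In both proofs we take $g=f^q$ and $G=\|Dg\|_{\sup}+1$, where $q$ is so large that
$$e^{qR}\le G\le e^{q(R+\eta)}.$$
Extend $g$ to a neighborhood of $M$ by composing it with the nearest point projection. This does not change $\|Dg\|$ at points of $M$. By the chain rule, if $g$ is $C^r$ there is $C_g$ such that every curve with $\|\sigma\|_r\le1$ satisfies
\begin{equation}\label{e.chain}
\|(g\circ\sigma)^{(j)}\|_{\sup}\le\|Dg\|_{\sup}\|\sigma^{(j)}\|_{\sup}+C_g\|\sigma\|_r^2,\qquad1\le j\le r.
\end{equation}
For a typical $x$ we start from $\sigma_0(t)=\exp_x(tv)$, where $v\ne0$ is a short vector with exponent $\lambda=\lambda^+(\mu)$. Note that $\lambda\le R$.

\begin{proof}[Proof of Theorem~\ref{Thm:length}]
We may assume that $r$ is finite, $\lambda>\chi$ and $R+\eta<r\chi$. Then $e^{q\chi}\le G\le e^{qr\chi}$. Choose $\delta\in(0,1]$ with $C_g\delta\le1$. By \eqref{e.chain}, $\|\sigma\|_r\le\delta$ implies $\|g\circ\sigma\|_r\le G\delta$. The Landau--Kolmogorov inequality gives $C_r\ge1$ such that every $C^r$ curve $\zeta:[-1,1]\to M$ satisfies
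\begin{equation}\label{e.LK}
\|\zeta\|_{r-1}\le\tfrac12\|\zeta^{(r)}\|_{\sup}+C_r\diam\zeta_* .
\end{equation}
Put $\beta_0=\delta/(2C_rG)$ and $\mathcal K=\{\sigma\in\mathcal B:\diam\sigma_*\ge\beta_0\}$. Starting with $\|\sigma_0\|_r\le\delta$, define $\sigma_{m+1}(t)=g(\sigma_m(\theta_mt))$, where
$$\theta_m=G^{-1}\ \text{ if }\sigma_m\in\mathcal K,\qquad\theta_m=e^{-q\chi}\ \text{ if }\sigma_m\notin\mathcal K.$$
We check by induction that $\|\sigma_m\|_r\le\delta$. In the first case the step is immediate. In the second case $\|\sigma_{m+1}^{(r)}\|_{\sup}\le e^{-qr\chi}G\delta\le\delta$ and $\diam(\sigma_{m+1})_*\le G\beta_0$. So \eqref{e.LK} bounds the lower derivatives by $\delta$ as well.

Let $k_m=\#\{i<m:\sigma_i\in\mathcal K\}$. Since $\theta_0\cdots\theta_{m-1}|Dg^mv|=|\sigma_m'(0)|\le1$, we have
$$\log|Dg^mv|\le k_m\,q(R+\eta)+(m-k_m)\,q\chi .$$
Thus $\liminf k_m/m\ge(\lambda-\chi)/(R+\eta-\chi)$. If $\eta\le\varepsilon(R-\chi)$, Lemma~\ref{Lem:times} gives the first assertion with $\beta=\min\{\beta_0,B^{-1}\}$.

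For the second assertion, let $\sigma$ be a curve showing that $x\in\Lambda^u(\beta,\chi)$. One of its halves, say $\sigma|_{[0,1]}$, has an initial arc of length $\rho$. On this arc there is $t_0$ with $|\sigma'(t_0)|\ge\rho$. At $t=(t_0-\rho/2)^+$ we have $|\sigma'(t)|\ge\rho/2$ and $t\le1-\rho/2$. By Lemma~\ref{Lem:graph}, $\sigma(t)\in L^u(c_0\rho^2/4)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:centered}]
Take $r=2$ and $\chi=\eta$, and assume $\lambda>R/2>\eta$. Choose $\delta\in(0,1/2]$ with $4C_g\delta\le1$. We construct curves such that $v_m=|\sigma_m'(0)|$ satisfies
\begin{equation}\label{e.straight}
\|\sigma_m''\|_{\sup}\le v_m\le\delta .
\end{equation}
This holds for $\sigma_0$ if $v$ is short. It implies $\|\sigma_m\|_2\le2v_m$, so $\sigma_m\in\mathcal B$, and by \eqref{e.chain} we have $\|(g\circ\sigma_m)''\|_{\sup}\le Gv_m$.

Put $a_m=|Dg(\sigma_m'(0))|/v_m\le G$ and $\mathcal K=\{\sigma\in\mathcal B:|\sigma'(0)|\ge\delta/G\}$. Define $\sigma_{m+1}(t)=g(\sigma_m(\theta_mt))$, where
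$$\theta_m=e^{-q\chi}a_mG^{-2}\ \text{ if }\sigma_m\in\mathcal K,\qquad\theta_m=e^{-q\chi}a_mG^{-1}\ \text{ if }\sigma_m\notin\mathcal K.$$
Then $\|\sigma_{m+1}''\|_{\sup}\le\theta_m^2Gv_m\le\theta_ma_mv_m=v_{m+1}$. Also $v_{m+1}\le v_m$ in the first case, and $v_{m+1}\le Gv_m\le\delta$ in the second. So \eqref{e.straight} persists.

With $k_m$ as before, and since $a_0\cdots a_{m-1}=|Dg^mv|/|v|$,
$$1\ge v_m=|v|^{-1}|Dg^mv|^2\,e^{-mq\chi}\,G^{-m-k_m}.$$
Thus $\liminf k_m/m\ge(2\lambda-\eta)/(R+\eta)-1$. This is at least $2\lambda/R-1-\varepsilon$ if $3\eta\le\varepsilon R$. Lemma~\ref{Lem:times} and Lemma~\ref{Lem:graph} give the theorem with $\beta=c_0(\delta/G)^2$.
\end{proof}

\section{The proof of Theorem~\ref{Thm:example}}

\subsection{The maps and their orbits}

Fix a $C^\infty$ function $\phi$ supported in $(\frac25,\frac35)$ and equal to $1$ on $[\frac9{20},\frac{11}{20}]$. Let $K\ge100$ be an integer, and let $\lambda>1$ solve $\lambda+\lambda^{-1}=K$. For $|\kappa|<1/2$, the formula
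$$V(x)=(1-\phi(x))Kx+\phi(x)\big(2\lambda^{-1}x+(x-\tfrac12)^2-\kappa\big),\qquad x\in[-\tfrac25,\tfrac35],$$
defines a $C^\infty$ map of $\TT=\RR/\ZZ$. Consider the area-preserving diffeomorphism
$$f(x,y)=(y,V(y)-x).$$
We have $\|Df\|_{\sup}\le C_0K$, where $C_0$ depends only on $\phi$. By the Ruelle inequality, $\htop(f)\le R(f)\le\log(C_0K)$. Fix $K$ so large that
\begin{equation}\label{e.K}
\log(K/20)\ge(1-\varepsilon)\log(C_0K).
\end{equation}
On the strip $|y|\le2/5$, the derivative $Df$ is constant. Its eigenvectors are $e^u=(\lambda^{-1},1)$ and $e^s=(1,\lambda^{-1})$, with eigenvalues $\lambda$ and $\lambda^{-1}$.

The points $z_n=(x_{n-1},x_n)$ form an orbit if $x_{n+1}+x_{n-1}=V(x_n)$ modulo $1$. Fix an integer $P\ge3$ and integers $a_n$, $n\notin P\ZZ$, with $|a_n|\le K/3$. We call them \emph{digits}. We look for real solutions of
\begin{align}
x_{n+1}+x_{n-1}&=Kx_n-a_n&&(n\notin P\ZZ),\label{e.linear}\\
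x_{n+1}+x_{n-1}&=2\lambda^{-1}x_n+s_i^2-\kappa&&(n=iP),\label{e.fold}
\end{align}
where $x_{iP}=\frac12+s_i$ and $|s_i|\le\frac1{20}$. Given the $s_i$, the equations \eqref{e.linear} have a unique solution in each block $iP<n<(i+1)P$. By the maximum principle it satisfies
\begin{equation}\label{e.strip}
|x_n|\le\tfrac13+\tfrac2K\le0.36\qquad(n\notin P\ZZ).
\end{equation}
So every solution of \eqref{e.linear} and \eqref{e.fold} gives an orbit, and the orbit determines the digits.

For $1\le j<P$ put
$$w_j=\frac{\lambda^{P-j}-\lambda^{j-P}}{\lambda^P-\lambda^{-P}},\qquad\omega=w_{P-1}.$$
Then $0<w_j\le\lambda^{-j}$, $\lambda^{-P}\le\omega\le\lambda^{1-P}$ and $w_1=\lambda^{-1}-\lambda^{-P}\omega$. Multiplying \eqref{e.linear} at $n=iP\pm j$ by $w_j$ and summing over $j$, we get
\begin{equation}\label{e.neighbor}
x_{iP\pm1}=w_1x_{iP}+\omega x_{(i\pm1)P}+\sum_{j=1}^{P-1}w_ja_{iP\pm j}.
\end{equation}
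Hence \eqref{e.fold} becomes
\begin{equation}\label{e.reduced}
s_i^2=\xi_i+\omega(s_{i-1}+s_{i+1}-2\lambda^{-P}s_i),\qquad
\xi_i=\kappa+\omega(1-\lambda^{-P})+\sum_{j=1}^{P-1}w_j(a_{iP+j}+a_{iP-j}).
\end{equation}

\subsection{Choose the parameter and the measures}

For a $P$-periodic sequence of digits $\bar a$, the number $\xi_i$ does not depend on $i$. We denote it by $\bar\xi$.

\begin{Lemma}\label{Lem:parameter}
There is $\kappa\in(-\frac12,\frac12)$ with the following property. For every rational $\tau\in(0,2)$ there are arbitrarily large $P$ and $P$-periodic digits with $|\bar a_n|\le K/4+1$ such that
\begin{equation}\label{e.depth}
4\lambda^{-T}<\bar\xi<5\lambda^{-T},\qquad T=\lfloor\tau P\rfloor .
\end{equation}
\end{Lemma}

\begin{proof}
Fix $\tau$ and $P_0$. The set of $\kappa$ for which \eqref{e.depth} holds for some $P\ge P_0$ and some such $\bar a$ is open. By Baire's theorem it suffices to show that it is dense.

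Given $\kappa_0$, repeated rounding to the nearest integer gives $-\kappa_0=\sum_{j\ge1}e_j\lambda^{-j}$, with integers $|e_j|\le(\lambda+1)/2$. Write $e_j=e_j'+e_j''$ with integers of modulus at most $K/4+1$. Let $\bar a$ be the $P$-periodic sequence with $\bar a_j=e_j'$ and $\bar a_{-j}=e_j''$ for $1\le j<P/2$, and with $\bar a_{P/2}=0$ if $P$ is even. The number $\bar\xi-\kappa$ does not depend on $\kappa$. By dominated convergence it tends to $-\kappa_0$ as $P\to\infty$. So the intervals of parameters defined by \eqref{e.depth} converge to $\kappa_0$.
\end{proof}

Fix this $\kappa$, and let $\tau\in(0,2)$ be any real number. Approximating $\tau$ by rationals, we get a sequence of triples $(P,T,\bar a)$ satisfying the inequalities in \eqref{e.depth}, with $P\to\infty$ and $T/P\to\tau$. We omit the index of this sequence. All limits are taken along it, are uniform in the digits, and $P$ is always assumed large. Put
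$$\delta=\lambda^{-T/2},\qquad\vartheta=2\omega/\delta .$$
Since $0<\tau<2$, both $\delta$ and $\vartheta$ tend to $0$.

Let $m=\min\{T,P-1-T\}^+$. We use the digits $a=\bar a+b$, where the integers $b_n$ have modulus at most $K/20$ and obey the following rules for every $i$:
\begin{itemize}
\item for $1\le j\le m$, $b_{iP+j}$ is free and $b_{iP-j}=-b_{iP+j}$;
\item for $T<j<P-T$, $b_{iP+j}$ is free;
\item all other $b_n$ are zero.
\end{itemize}
These positions do not overlap, and there are $(P-1-T)^+$ free choices in each period. Also $|a_n|\le K/3$. For $1\le j\le\min\{T,P-1\}$ we have $b_{iP+j}+b_{iP-j}=0$, since both terms vanish if $j>m$. Hence $|\xi_i-\bar\xi|\le\frac K{10}\sum_{j>T}\lambda^{-j}\le\delta^2$, and
\begin{equation}\label{e.xi}
3\delta^2\le\xi_i\le6\delta^2\qquad\text{for all }i.
\end{equation}

Consider the map
\begin{equation}\label{e.Phi}
\Phi(s)_i=\sqrt{\xi_i+\omega(s_{i-1}+s_{i+1}-2\lambda^{-P}s_i)}.
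\end{equation}
By \eqref{e.xi} and $\omega=o(\delta)$, it sends $[\delta,3\delta]^{\ZZ}$ into itself, and it is a $\vartheta$-contraction for the supremum norm. Its fixed point solves \eqref{e.reduced} and gives an orbit $(z_n)$. The map $b\mapsto z_0$ is continuous and injective, and it conjugates the shift by $P$ to $f^P$.

Let $\nu$ be the image of the measure for which the free choices are independent and uniform. The measures in the theorem are
$$\mu=\frac1P\sum_{j=1}^{P}f^j_*\nu .$$
They are ergodic, and they are carried by a periodic orbit if $T\ge P-1$. Each free choice has at least $K/20$ values, so
$$h_\mu(f)\ge\frac{(P-1-T)^+}P\log(K/20).$$
By \eqref{e.K} this gives the required bound on the entropy. Taking $\tau<1$, it also gives $\htop(f)>0$.

\subsection{The unstable manifolds are folded}

Fix one of these orbits. Replace $s_0$ by a variable $s\in[-3\delta,\frac1{20}]$, and consider \eqref{e.Phi} only for $i<0$, with $s_i\in[\delta,\frac1{20}]$. The expression under the root lies between $3\delta^2-3\omega\delta-\omega^2\ge\delta^2$ and $6\delta^2+\omega\le\frac1{400}$. So we have again a $\vartheta$-contraction. Its fixed point $(s_i(s))_{i<0}$ is a $C^1$ function of $s$ with values in the space of bounded sequences. Differentiating gives $|s_i'|\le\vartheta\max\{|s_{i-1}'|,|s_i'|,|s_{i+1}'|\}$ for $i<0$, with $s_0'=1$. Therefore $|s_{-i}'|\le\vartheta^i$ for $i\ge0$.

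We obtain backward orbits $(x_n(s))_{n\le0}$ and an embedded arc
$$\Gamma(s)=(x_{-1}(s),\tfrac12+s),$$
which passes through $z_0$ at $s=s_0$. By \eqref{e.neighbor}, $|(f^{-iP}\circ\Gamma)'|\le2\vartheta^i$. So this arc is unstable, and
$$\lambda^+(\mu)\ge\frac1P\log\vartheta^{-1}\longrightarrow\Big(1-\frac\tau2\Big)\log\lambda .$$
By \eqref{e.K} this is the required bound on the exponent. Since $f$ preserves area, $\mu$ is of saddle type and $W^u$ is a curve almost everywhere.

Again by \eqref{e.neighbor}, $x_{-1}'=w_1+\omega s_{-1}'=\lambda^{-1}+o(\delta)$. Put $\Gamma_j=f^j\circ\Gamma$. Then
\begin{equation}\label{e.tangents}
\Gamma'=(\lambda^{-1}+o(\delta),\,1),\qquad\Gamma_1'=(1,\,\lambda^{-1}+2s+o(\delta)).
\end{equation}
As long as $\Gamma_1(s),\dots,\Gamma_{j-1}(s)$ lie in the strip $|y|<2/5$, it follows that
\begin{equation}\label{e.parabola}
\Gamma_j'(s)=\lambda^{j-1}U(s)\,e^u+\lambda^{1-j}\big(1-\lambda^{-1}U(s)\big)\,e^s,\qquad U(s)=\frac{2s+o(\delta)}{1-\lambda^{-2}} .
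\end{equation}

Fix $\beta>0$, and an integer $j_0\ge3$ with $20\lambda^{-j_0}<\min\{\beta,0.04\}$.

\begin{Lemma}\label{Lem:folded}
For large $P$ and $\nu$-almost every $z_0$, one has $z_j\notin L^u(\beta)$ whenever $j_0\le j\le\min\{P,T-j_0\}$. If $\tau>1$, then $z_j\notin L^u(\beta)$ for every $j$.
\end{Lemma}

\begin{proof}
Suppose that a typical point $z$ is in $L^u(\beta)$. The corresponding graph extends for a length at least $\beta$ on each side of $z$ in $W^u(z)$. So it contains every arc of $W^u(z)$ through $z$ of length less than $\beta$. Any two oriented tangents of such an arc then make an angle at most $2\arctan\frac13<\pi/4$. We exhibit arcs which violate this.

Let $j_0\le j\le\min\{P,T-j_0\}$, $\rho=\max\{3\delta,\lambda^{-j}\}$ and $I=[-3\delta,\rho]$. Then $s_0\in I$, $|U|\le3\rho$ on $I$, $U(-3\delta)\le-3\delta$ and $U(\rho)\ge\rho$. For $1\le l\le j$, formula \eqref{e.parabola} bounds the length of $\Gamma_l(I)$ by
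\begin{equation}\label{e.length}
12\lambda^{j-1}\rho^2+8\rho\le20\lambda^{-j_0}.
\end{equation}
This is proved by induction on $l$. Indeed, for $l<P$, the bounds \eqref{e.length} and \eqref{e.strip} keep $\Gamma_l(I)$ in the strip, so \eqref{e.parabola} holds at the next step.

At a zero of $U$ in $I$, the tangent of $\Gamma_j$ is a positive multiple of $e^s$. At $s=\rho$, its $e^u$-coefficient is at least $\lambda^{-1}$ and its $e^s$-coefficient lies in $(0,\lambda^{-2}]$. These two tangents make an angle larger than $\pi/4$. So $z_j\notin L^u(\beta)$.

If $\tau>1$, this covers $j_0\le j\le P$. For $j=P$ we have $\rho=3\delta$, and the left side of \eqref{e.length} tends to $0$. By \eqref{e.parabola}, the unit tangents at the two ends of $\Gamma_P(I)$ tend to $\pm e^u/|e^u|$, with opposite signs. For each fixed $l<j_0$, the arc $f^l(\Gamma_P(I))$ therefore also has length tending to $0$ and asymptotically opposite end tangents. So $z_{P+l}\notin L^u(\beta)$. All residues modulo $P$ are now covered, and $\nu$ is $f^P$-invariant.
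\end{proof}

\subsection{End of the proof}

The isometry $(x,y)\mapsto(y,x)$ conjugates $f$ to $f^{-1}$. It sends $z_{1-j}$ to the $j$-th point of the orbit defined by the reversed sequence $(x_{-n})$. The reversed digits still satisfy $|a_n|\le K/3$ and \eqref{e.xi}, and nothing else about the digits was used for the arc $\Gamma$. So Lemma~\ref{Lem:folded} also holds with $z_{P+1-j}$ and $L^s(\beta)$ in place of $z_j$ and $L^u(\beta)$. This proves item~3.

Let $1\le j\le P$. Almost surely, $z_j\in L^u(\beta)$ requires $j<j_0$ or $j>T-j_0$. Likewise $z_j\in L^u(\beta)\cap L^s(\beta)$ requires
\begin{equation}\label{e.ranges}
j<j_0,\qquad\text{or}\qquad j>P+1-j_0,\qquad\text{or}\qquad T-j_0<j<P+1-T+j_0 .
\end{equation}
Hence
$$\mu(L^u(\beta))\le\frac{(P-T)^++2j_0}P,\qquad\mu(L^u(\beta)\cap L^s(\beta))\le\frac{(P-2T)^++4j_0}P .$$
This proves item~1.

If $\tau>1/2$, the third range in \eqref{e.ranges} is empty for large $P$. The remaining points are at most $j_0$ iterates away from $z_1$ or $z_{P+1}$. By \eqref{e.tangents}, the line $E^u(z_1)$ tends to $\RR e^s$ and the line $E^u(z_0)$ tends to $\RR e^u$. Applied to the reversed sequence, the second fact says that $E^s(z_1)$ also tends to $\RR e^s$. So the angle between $E^u$ and $E^s$ tends to $0$ at $z_1$, and likewise at $z_{P+1}$. It then tends to $0$ at all the remaining points, because $j_0$ is fixed. This proves item~2 and completes the proof of Theorem~\ref{Thm:example}. \qed

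\appendix

\section{Measurability}\label{Sec:meas}

The set $\Lambda^u(\beta,\chi)$ is compact, since it is the image of a closed subset of $\mathcal B$ under $\sigma\mapsto\sigma(0)$.

For $L^u_\ell(\beta)$, consider the Polish space of pairs formed by an orthonormal frame at a point $x\in M$ and a $C^1$ map $\varphi:\RR^\ell(\beta)\to\RR^{d-\ell}$. The conditions $\varphi(0)=0$, $D\varphi(0)=0$ and $\Lip(\varphi)\le1/3$ are closed. For each $n$, the diameter of $f^{-n}(\exp_x({\rm graph}\,\varphi))$ is a continuous function of the pair, so being unstable is a Borel condition. Thus $L^u_\ell(\beta)$ is the projection of a Borel set. It is analytic, and hence measurable for the completion of every Borel probability measure.

\end{document}
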